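\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sW}{\mathsf{W}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\be}{\mathbf{e}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\GL}{GL}

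\title{The number of poles in Weil's converse theorem for Maass forms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\subsection*{Abstract}
Converse theorems with meromorphic twists have so far required the untwisted Dirichlet series to have finitely many poles. For Maass forms, we show that it suffices to have $O(\log T)$ distinct poles up to height $T$, along some sequence $T\to\infty$. This is best possible at every level $N\geq5$: however slowly $\omega(T)$ tends to infinity, there is a non-automorphic series which satisfies all the twisted functional equations and has at most $\omega(T)\log T$ poles. At levels $N\leq3$ we can allow a power of $T$. We deduce lower bounds for the number of poles of the quotient of a symmetric square $L$-function by the Riemann zeta function.

\section{Introduction}
If $L_1$ and $L_2$ are unrelated $L$-functions, then few zeros of $L_1$ should be zeros of $L_2$, and so $L_2/L_1$ should have $\gg T\log T$ poles up to height $T$. The problem becomes harder as the degree of the quotient grows. For cuspidal automorphic $L$-functions, Booker showed that a non-trivial quotient of degree at most $1$ has infinitely many poles \cite{B15}. In degree $2$, the same conclusion was reached by Neururer--Oliver for the symmetric square of a Maass form divided by $\zeta(s)$ \cite{NO}, by Hochfilzer--Oliver for certain Artin $L$-functions \cite{HO}, and by Raghunathan for cuspidal representations of $\GL_n$ and $\GL_{n-2}$ \cite{R}. These results do not count the poles.

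The reason lies in the converse theorems on which they rest. Weil characterised modular forms by the functional equations of entire character twists \cite{W}. Following Booker's work on the Artin conjecture \cite{B03}, Booker--Krishnamurthy allowed the non-trivial twists to have arbitrary poles \cite{BK}. The analogue for Maass forms of eigenvalue $\frac14-\nu^2$ is \cite[Theorem~1.1]{NO} when $\nu\neq0$ and \cite[Theorem~3.1]{HO} when $\nu=0$, in both cases for coefficients of size $O(n^\sigma)$ with $\sigma<1-|\Re\nu|$. Each of these theorems assumes that the untwisted series has finitely many poles. In the related problem of simple zeros, poles have been counted by estimating their residues with a subconvexity bound \cite{CG,dF}, but such a bound is not available here. In this paper we determine, at every level $N\geq5$, how many poles the converse theorem can tolerate.

As in \cite{B03,BK}, our starting point is that a M\"obius change of variable turns a pole at $\rho$ into poles at $\rho-1,\rho-2,\dots$. The character twists have no poles far to the left, so these shifted poles must be produced by the other poles of the untwisted series. We rule this out with a gap theorem in the spirit of P\'olya (cf.\ \cite{Lev}). The classical theorem does not apply, because the unknown poles of the twists may be arbitrarily dense in the critical strip. We clear a channel through them by a dimension count on a F{\o}lner set. For the counterexamples we start from Dirichlet series with one prescribed pole, of the kind constructed from modular integrals by Knopp \cite{Kn} and Bondarenko--Radchenko--Seip \cite{BRS}. We then impose the twisted functional equations one scale at a time, using Carath\'eodory's theorem to keep the number of poles small.

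Our notation follows \cite{NO}. Throughout, $N$ is a positive integer, $\chi$ is a Dirichlet character mod $N$, $\epsilon\in\{0,1\}$, and $\nu\in\C$ satisfies $\frac14-\nu^2>0$. Thus $|\Re\nu|<\frac12$, and $\nu=0$ is permitted. We let $\cP$ be a set of odd primes coprime to $N$ with infinitely many elements in every reduced residue class to every modulus. Write $e(x)=e^{2\pi ix}$, $\Gamma_\R(s)=\pi^{-s/2}\Gamma(s/2)$ and
\[
\gamma_j(s)=\Gamma_\R(s+j+\nu)\Gamma_\R(s+j-\nu),\qquad j\in\{0,1\}.
\]
Let $a_n,b_n$ be complex sequences which are $O(n^\sigma)$ for some $\sigma\geq1$. For a primitive character $\psi$ mod $q$ with Gauss sum $\tau(\psi)$, choose $j$ so that $\psi(-1)=(-1)^{\epsilon+j}$ and put
\[
L_f(s,\psi)=\sum_{n\geq1}\psi(n)a_nn^{-s},\qquad\Lambda_f(s,\psi)=\gamma_j(s)L_f(s,\psi).
\]
The trivial character is omitted from the notation. With $a_{-n}=(-1)^\epsilon a_n$, set
\[
\tilde f(x+iy)=2\sum_{n\neq0}a_n\sqrt y\,K_\nu(2\pi|n|y)e(nx).
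\]
Define $L_g$, $\Lambda_g$ and $\tilde g$ from $b_n$ in the same way. We call $(a,b)$ \emph{admissible of level $N$} if, for every primitive $\psi$ of conductor $q\in\cP\cup\{1\}$, these Dirichlet series continue meromorphically to $\C$ and
\begin{equation}\label{eq:FE}
\Lambda_f(s,\psi)=(-1)^\epsilon\psi(N)\chi(q)\frac{\tau(\psi)}{\tau(\bar\psi)}(q^2N)^{\frac12-s}\Lambda_g(1-s,\bar\psi).
\end{equation}
All poles then lie in the strip $-\sigma\leq\Re s\leq\sigma+1$. We write $n_f(T)$ for the number of poles of $\Lambda_f(s)$ with $|\Im s|\leq T$, counted \emph{without} multiplicity. A meromorphic function has finite order if it is a quotient of entire functions of finite order.

We can now state our results. The first is proved in Section~\ref{sec:converse}.

\begin{theorem}\label{thm:converse}
Let $(a,b)$ be admissible of level $N$, with $\Lambda_f(s)$ of finite order. Assume one of the following:
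\begin{enumerate}
\item $\displaystyle\liminf_{T\to\infty}\,n_f(T)/\log T<\infty$;
\item $n_f(T)=O(T^\delta)$, where either $N\leq3$ and $\delta<\frac13$, or $N=1$ and $\delta<\frac12$.
\end{enumerate}
Then the twists of conductor $q\in\cP$ are entire, as is
\begin{equation}\label{eq:allowed}
\bigl((s^2-\nu^2)((1-s)^2-\nu^2)\bigr)^{1-\epsilon}\Lambda_f(s).
\end{equation}
There are constant terms $f_0(y),g_0(y)$ such that $f=f_0+\tilde f$ and $g=g_0+\tilde g$ are weight $0$ Maass forms on $\Gamma_0(N)$ of parity $\epsilon$, eigenvalue $\frac14-\nu^2$ and nebentypus $\chi$ and $\bar\chi$ respectively, with $f(z)=g(-1/Nz)$.
\end{theorem}

Nothing is assumed about the poles or the growth of the non-trivial twists. In Section~\ref{sec:sharp} we show that condition (1) is optimal.

\begin{theorem}\label{thm:sharp}
Let $N\geq5$, let $\chi,\epsilon,\nu$ be as above, and let $\omega(T)$ be a non-decreasing function tending to infinity. There are sequences $a_n,b_n$ of polynomial growth such that:
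\begin{enumerate}
\item for every primitive $\psi$ of conductor coprime to $N$, including the trivial character, $\Lambda_f(s,\psi)$ and $\Lambda_g(s,\bar\psi)$ are meromorphic on $\C$ and satisfy \eqref{eq:FE};
\item $\Lambda_f(s)$ has order at most $1$, and $n_f(T)\leq\omega(T)\log T$ for all large $T$;
\item $\Lambda_f(s)$ has a pole at $s=\frac12$, so that $\tilde f$ does not come from a Maass form of any level.
\end{enumerate}
Moreover, for every $\delta>0$ such that $\omega(T)\gg(\log T)^\delta$, all the twists have order at most $1+3/\delta$.
\end{theorem}

In particular, when $N\geq5$, no power of $T$ can be allowed even if every twist has order $1$. The exponent $\sigma$ in our examples is large and we impose no Euler product, so Theorem~\ref{thm:sharp} does not preclude improvements under further arithmetic hypotheses. We do not determine the optimal bound for $N\leq4$. Section~\ref{sec:quotients} contains the following quantitative form of \cite[Corollary~1.2]{NO}.

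\begin{corollary}\label{cor:quotients}
Let $F$ be a weight $0$ Maass newform such that $\Sym^2F$ is cuspidal, and let $\xi(s)=\Gamma_\R(s)\zeta(s)$. Let $n(T)$ be the number of distinct poles of $\Lambda(\Sym^2F,s)/\xi(s)$ with $|\Im s|\leq T$. Then $n(T)/\log T\to\infty$. If $F$ has level $1$, then $\limsup n(T)/T^\delta=\infty$ for every $\delta<\frac12$.
\end{corollary}

\section{Preliminaries}
\subsection{Maass forms}
Note that if $(a,b)$ is admissible, then so is $(b,a)$, with $\bar\chi$ in place of $\chi$. We will reduce Theorem~\ref{thm:converse} to the converse theorem with entire twists.

\begin{theorem}[{\cite[Theorem~3.1]{NO}}]\label{thm:entire}
Let $(a,b)$ be admissible. If \eqref{eq:allowed} and the twists $\Lambda_f(s,\psi)$ of conductor $q\in\cP$ are entire and of finite order, then the conclusion of Theorem~\ref{thm:converse} holds.
\end{theorem}

The hypothesis in \cite{NO} is boundedness in vertical strips away from the poles, which follows from ours by the Phragm\'en--Lindel\"of principle. We also recall that if $\Lambda_f(s)$ is entire and of finite order, then the untwisted functional equation alone gives $\tilde f(z)=\tilde g(-1/Nz)$ \cite[Section~3.2]{NO}.

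\subsection{Dirichlet polynomials}
The next lemma removes finitely many poles at the cost of raising the level. It does not change $\sigma$ and does not increase $n_f(T)$.

\begin{lemma}\label{lem:poly}
Let $\Delta(s)=\sum_{d\mid N_1}c_dd^{-s}$ and $\Delta^*(s)=N_1^{\frac12-s}\Delta(1-s)$. If $(a,b)$ is admissible of level $N$, then the coefficients of $\Delta L_f$ and $\Delta^*L_g$ form an admissible pair of level $NN_1$, once the divisors of $N_1$ are removed from $\cP$.

One may prescribe finitely many Taylor coefficients of $\Delta$ at finitely many points. Given a non-principal character $\psi$ mod $q$ and $s_1\in\C$, one may also require that $(N_1,q)=1$ and that the twist satisfies $\Delta(s_1,\psi)=1$.
\end{lemma}
\begin{proof}
The first claim follows from the identity $\Delta(s,\psi)=\psi(N_1)N_1^{\frac12-s}\Delta^*(1-s,\bar\psi)$. For the rest we need the functions $d^{-\rho}(\log d)^j$ and $\psi(d)d^{-s_1}$ to be linearly independent on the integers coprime to $q$. This holds because a non-zero exponential polynomial has $O(U)$ zeros in $[0,U]$, and so cannot vanish at $\log d$ for all $d$ in a residue class.
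\end{proof}

\subsection{The Mellin transform}
We work with boundary distributions, as in \cite{MS,MSSU}. Real M\"obius maps act on the right by $(\theta|\gamma)(x)=|\gamma'(x)|^{\frac12-\nu}\theta(\gamma x)$. Put
\[
\sW x=-\frac1{Nx},\qquad\sS_cx=\frac x{1+cx},\qquad\Theta_a(x)=\sum_{n\neq0}a_n|n|^{-\nu}e(nx).
\]
Then $R=\Theta_a-\Theta_b|\sW$ is a distribution on $\R^\times$ of parity $\epsilon$, whose order is bounded in terms of $\sigma$. As $\sW\sS_c\sW x=x-c/N$, we have
\begin{equation}\label{eq:cocycle}
\Theta_a-\Theta_a|\sS_c=R-R|\sS_c\qquad(c\in N\Z,\ x\neq0,-1/c).
\end{equation}
Define
\[
\Xi_+(s)=\frac{i^\epsilon\Lambda_f(s)}{\Gamma_\R(s+\epsilon+\nu)\Gamma_\R(1-s+\epsilon+\nu)},
\]
and define $\Xi_-(s)$ by replacing $\Lambda_f(s)$ with $(-1)^\epsilon N^{\frac12-s}\Lambda_g(1-s)$. The untwisted functional equation says that $\Xi_+=\Xi_-$. For $H\in C_c^\infty(0,\infty)$, let $\widetilde H(s)=\int H(x)x^{\nu-s}dx$. The Mellin transform of $e(x)+(-1)^\epsilon e(-x)$ is $i^\epsilon\Gamma_\R(s+\epsilon)/\Gamma_\R(1-s+\epsilon)$, so Parseval's formula gives
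\begin{equation}\label{eq:parseval}
\langle\Theta_a,H\rangle=\frac1{2\pi i}\int_{(\sigma+2)}\Xi_+\widetilde H\,ds,\qquad
\langle\Theta_b|\sW,H\rangle=\frac1{2\pi i}\int_{(-\sigma-1)}\Xi_-\widetilde H\,ds.
\end{equation}
This holds for any sequences of size $O(n^\sigma)$, and $\Xi_\pm(s)\ll|s|^{\sigma+2}$ on the respective lines.

\subsection{Additive twists}
Let $\theta(w)$ be a distribution of order $r$ near $w=0$, and let $\eta$ be a smooth cutoff equal to $1$ near $0$. For $\Re s>r+2$, put
\[
Z_\theta(s)=\int_1^\infty\widehat{\eta\theta}(\xi)\xi^{\nu-s}d\xi,\qquad\widehat{\eta\theta}(\xi)=\langle\theta,\eta(w)e(-\xi w)\rangle.
\]
We write $\equiv$ for equality up to an entire function. We also set
\[
L_f(s,\alpha)=\sum_{n\geq1}a_ne(n\alpha)n^{-s},\qquad\Pi_m(s)=\prod_{j=1}^m\bigl((s-j)^2-\nu^2\bigr).
\]

\begin{lemma}\label{lem:germs}
\begin{enumerate}
\item If $\theta$ is smooth near $0$, then $Z_\theta\equiv0$. In particular the choice of $\eta$ is immaterial.
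\item If $\theta(w)=\Theta_a(\alpha+w)$, then $Z_\theta(s)\equiv L_f(s,\alpha)$.
\item If $\gamma w=\kappa w$ with $\kappa>0$, then $Z_{\theta|\gamma}(s)\equiv\kappa^{\frac12-s}Z_\theta(s)$.
\item For $c\in\R$ and $M\geq1$, up to a function holomorphic in $\Re s>r+2-M$,
\[
Z_{\theta|\sS_c}(s)=\sum_{m<M}\frac1{m!}\Bigl(\frac{ic}{2\pi}\Bigr)^m\Pi_m(s+m)Z_\theta(s+m).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
We have $Z_{(\eta\theta)'}(s)=2\pi iZ_{\eta\theta}(s-1)$ and, integrating by parts, $Z_{w\theta}(s)\equiv\frac i{2\pi}(s-\nu)Z_\theta(s+1)$. If $\theta$ vanishes near $0$, then for every $j$ it is $w^j$ times a distribution of order $r$, so $Z_\theta\equiv0$. Part (1) follows, since a smooth function contributes a rapidly decaying transform.

The function $\hat\eta$ has integral $1$ and vanishing higher moments. Hence $\int_1^\infty\hat\eta(\xi-n)\xi^{\nu-s}d\xi$ equals $n^{\nu-s}$ for $n>0$ and $0$ for $n<0$, with error $O(|n|^{-B})$ for every $B$, locally uniformly in $s$. This gives (2). Part (3) is a change of variable.

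The group $\sS_c$ has generator $\cX\theta=(2\nu-1)w\theta-w^2\theta'$, and the formulas above give
\[
Z_{\cX\theta}(s)\equiv\frac i{2\pi}(s^2-\nu^2)Z_\theta(s+1).
\]
Taylor's formula reads
\begin{equation}\label{eq:taylor}
\theta|\sS_c=\sum_{m<M}\frac{c^m}{m!}\cX^m\theta+\cX^M\int_0^c\frac{(c-c')^{M-1}}{(M-1)!}\,\theta|\sS_{c'}\,dc'.
\end{equation}
The integral is a distribution of order $r$, and (4) follows.
\end{proof}

Let $q,q'>0$ and $p\neq0$ be integers with $q'\equiv q\bmod Np$. Then $c=(q'-q)/p$ lies in $N\Z$, and
\begin{equation}\label{eq:move}
\sS_{-c}\Bigl(\frac p{q'}+w\Bigr)=\frac pq+\Bigl(\frac{q'}q\Bigr)^2\sS_{-cq'/q}(w).
\end{equation}
For an integer $q>1$ with $q\equiv1\bmod N$, put
\[
\theta_\pm(w)=(R-R|\sS_{\mp(q-1)})(\pm1/q+w).
\]
We apply \eqref{eq:cocycle}, then \eqref{eq:move} with $(\pm1,1,q)$ in place of $(p,q,q')$, and then Lemma~\ref{lem:germs}. Up to a function holomorphic in $\Re s>O_\sigma(1)-M$, we obtain
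\begin{equation}\label{eq:chain}
Z_{\theta_\pm}(s)=L_f(s,\pm1/q)-q^{1-2s}\sum_{m<M}\frac1{m!}\Bigl(\frac{\mp i(q-1)}{2\pi q}\Bigr)^m\Pi_m(s+m)L_f(s+m).
\end{equation}

\section{A gap theorem for Laplace transforms}
In this section $A$ is a positive integer and $\mu$ is a measurable function on $[0,\infty)$ with $\mu(u)\ll e^{(A-1)u}$. We assume that $D(s)=\int_0^\infty\mu(u)e^{-su}du$ continues meromorphically to $\C$, with no condition on its growth.

\begin{definition}\label{def:sparse}
We call $\mu$ \emph{$C$-sparse} if there are sets $\Sigma_U\subset\R$ with $|\Sigma_U|\leq CU$, indexed by a sequence $U\to\infty$, with the following property. If $\phi_U\in C_c^\infty(U,2U)$ vanishes within $e^{-U/10}$ of $\Sigma_U$, and $\phi_U^{(j)}\ll_je^{BU+jU/10}$ for some $B$ and all $j\geq0$, then $\int\mu\phi_U\to0$.
\end{definition}

This property is preserved when $\mu$ is multiplied by an exponential polynomial.

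\begin{theorem}\label{thm:gap}
Given $A$, $C$ and $s_0\in\C$, there is $K=K(A,C,s_0)$ with the following property. If $\mu$ is $C$-sparse and $D$ has a pole at $s_0$, then $D$ has another pole in the rectangle $|\Re(s-s_0)|<1$, $|\Im(s-s_0)|\leq K$.
\end{theorem}

\subsection{A channel without poles}
\begin{lemma}\label{lem:channel}
Given $A$, $C$ and $L\geq1$, there is $Y$ with the following property. If $\mu$ is $C$-sparse and $D$ is holomorphic on $\Re s\geq-3$, $|\Im s-t_0|\leq Y$ for some $|t_0|\leq LY$, then $D$ is holomorphic at $0$.
\end{lemma}
\begin{proof}
Let $Y$ be large in terms of $A,C,L$, and put $\kappa=Y^{-1/2}$ and $J=20A+30$. Implied constants may depend on everything except $U$. Choose an interval $I=[v-\kappa U,v+\kappa U]\subset(U,2U)$ containing at most $4C\kappa U$ points of $\Sigma_U$. With $\lambda=\kappa^3U$, let
\[
G(u)=(4\pi\lambda)^{-1/2}e^{-(u-v)^2/4\lambda},\qquad\text{so that}\qquad\int_\R G(u)e^{su}du=e^{sv+\lambda s^2}.
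\]
If $\phi$ is $G$ times an exponential polynomial and $\Phi(s)=\int_\R\phi(u)e^{su}du$, then $\int\mu\phi=\frac1{2\pi i}\int_{(A)}D\Phi\,ds$. Suppose that, for a fixed $t_1$,
\begin{equation}\label{eq:Phi}
\Phi(x+it_1+iy)\ll e^{U+xv-\lambda y^2/2}\qquad(-3\leq x\leq A,\ y\in\R).
\end{equation}
Move the part $|y|\leq Y$ of the contour to $\Re s=-3$. The left side contributes $O(e^{-2U})$, and the rest of the contour contributes $O(e^{(2A+1)U-U/2\kappa})$. So $\int\mu\phi$ is the sum of the residues crossed, up to $o(1)$.

Suppose that $0$ is a pole. Choose a polynomial $Q$ such that the only pole of $QD$ in $\Re s\geq-3$, $|\Im s|\leq Y$ is a simple pole at $0$ with residue $1$. Write $Q(-d/du)G=pG$, where $p$ is a polynomial in $u-v$ of bounded degree with bounded coefficients. The transform of $pG$ is $Q(s)e^{sv+\lambda s^2}$, so the contour shift with $t_1=0$ gives $\int\mu pG=1+o(1)$.

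Let $P$ be the Hermite interpolation polynomial of $p(u)e^{it_0u}$ at the points of $\Sigma_U\cap I$, each taken $J$ times. Its degree is less than $n=J|\Sigma_U\cap I|\leq4CJ\kappa U$. The $j$-th divided difference is $\ll U^{O(1)}(2LY)^j/j!$, so Newton's formula gives, for all $z\in\C$,
\[
P(z)\ll U^{O(1)}(2LY)^n\sum_{j<n}\frac{(|z-v|+\kappa U)^j}{j!}\ll e^{U/2+|z-v|}.
\]
Here we used that $\kappa\log Y$ is small. For $\phi=Pe^{-it_0u}G$ we have
\[
\Phi(s+it_0)=e^{sv+\lambda s^2}\int_\R P(u+2\lambda s)G(u)\,du\ll\bigl|e^{sv+\lambda s^2}\bigr|e^{U/2+2\lambda|s|+\lambda},
\]
which implies \eqref{eq:Phi} with $t_1=t_0$. This time no poles are crossed. Therefore
\[
\int\mu\phi_0=1+o(1),\qquad\text{where }\phi_0=(p-Pe^{-it_0u})G.
\]

The range $|u-v|\geq\kappa U/2$ contributes $o(1)$ to $\int|\mu\phi_0|$, since there
\[
\frac{(u-v)^2}{4\lambda}\geq\frac U{32\kappa}+\frac{|u-v|}{16\kappa^2}.
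\]
On $I$, Cauchy's estimate gives $\phi_0^{(j)}\ll_je^U$. As $\phi_0$ vanishes to order $J$ on $\Sigma_U\cap I$, the points within $3e^{-U/10}$ of that set contribute $O(Ue^{(2A+1-J/10)U})=o(1)$. Multiplying $\phi_0$ by smooth cutoffs, we obtain functions $\phi_U$ as in Definition~\ref{def:sparse} with $\int\mu\phi_U\to1$. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:gap}}
Multiplying $\mu$ by $e^{-s_0u}$ and increasing $A$, we may assume that $s_0=0$. Put $B=6(A+5)$ and $L=3(2B+1)$. Take $Y$ from Lemma~\ref{lem:channel} for the parameters $A+2,C,L$, and set $K=LY$. Let $S$ be the finite set of poles of $D$ with $\Re s\geq-4$ and $|\Im s|\leq K$, and let $m$ be the largest of their orders.

A large cube $E_0$ in the free abelian subgroup of $\C$ generated by $S$ satisfies $|E_0+S|\leq2|E_0|$. Tile $\C$ by the translates of $[0,1)+i[0,K)$ under $\Z+iK\Z$, and so cut $E_0$ into pieces $E$. Each point lies in at most $3(A+5)$ of the sets $E+S$. Hence some non-empty piece satisfies $|E+S|\leq B|E|$, and we translate it into $[0,1)+i[0,K)$. Note that $B$ does not depend on the size of $S$.

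The strip $0\leq\Im s\leq K$ contains $2B+1$ disjoint closed horizontal bands of height $2Y$. One of them contains fewer than $|E|/2$ points of $E+S$. For polynomials $p_\lambda$ of degree less than $m$, the Laplace transform of $\mu(u)\sum_{\lambda\in E}p_\lambda(u)e^{\lambda u}$ is
\[
D_1(s)=\sum_{\lambda\in E}p_\lambda(-d/ds)D(s-\lambda).
\]
Its poles in the chosen band with $\Re s\geq-3$ lie in $E+S$ and have order less than $2m$. Removing them imposes fewer than $m|E|$ linear conditions on $m|E|$ unknowns. So there is a solution in which some $p_{\lambda_0}$ is non-zero.

By Lemma~\ref{lem:channel}, $D_1(s+\lambda_0)$ is holomorphic at $0$. Its term with $\lambda=\lambda_0$ has a pole there. Hence $D$ has a pole at $\lambda_0-\lambda$ for some other $\lambda\in E$. \qed

\section{Proof of Theorem~\ref{thm:converse}}\label{sec:converse}
Throughout this section $(a,b)$ is admissible and $\Lambda_f(s)$ has finite order. We write $\Xi=\Xi_+=\Xi_-$. Every pole of $\Xi$ is a pole of $\Lambda_f$.

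\subsection{The distribution $R$}
Multiple or nearby poles may have large residues, so we estimate their contributions in clusters.

\begin{lemma}\label{lem:contour}
Fix $0<\vartheta<1$. Let $E_T$ be the set of real $t$ such that either $|t|\geq T/2$, or $|t-\Im\rho|\leq T^\vartheta$ for some pole $\rho$ of $\Lambda_f$ with $|\Im\rho|\leq T$. For large $T$ and all $H\in C_c^\infty(0,\infty)$,
\[
\langle R,H\rangle\ll T^{\sigma+3}\sup\bigl\{(1+|t|)^{\sigma+4}|\widetilde H(x+it)|:-\sigma-1\leq x\leq\sigma+2,\ t\in E_T\bigr\}.
\]
\end{lemma}
\begin{proof}
Let $t$ be an endpoint of one of the $O(T)$ components of $\R\setminus E_T$. There are no poles with $|\Im s-t|<T^\vartheta$. As $\Xi$ has finite order, $\log|\Xi(s)|\leq(2+|s|)^{O(1)}$ outside a family of discs whose radii have a finite sum. So we can find horizontal segments across the strip $-\sigma-1\leq\Re s\leq\sigma+2$, above and below height $t$ and at distance between $T^\vartheta/2$ and $T^\vartheta$, on which $\log|\Xi|\leq T^{O(1)}$.

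Seen from height $t$, these segments have harmonic measure exponentially small in $T^\vartheta$. The two constants theorem therefore gives $\Xi(x+it)\ll T^{\sigma+2}$ across the strip. In \eqref{eq:parseval} we now use Cauchy's theorem to replace the two vertical segments over each component by the horizontal segments at its ends.
\end{proof}

\begin{lemma}\label{lem:sparse}
Suppose that $\liminf n_f(T)/\log T<C_0$, and let $\theta=\theta_+-\theta_-$ with $\theta_\pm$ as in \eqref{eq:chain}. Then $Z_\theta$ is the Laplace transform of $\mu(u)=\widehat{\eta\theta}(e^u)e^{(1+\nu)u}$. This function is $12C_0$-sparse, and it is $O(e^{(A-1)u})$ with $A$ depending only on $\sigma$.
\end{lemma}
\begin{proof}
Only the sparseness needs proof. The distribution $\theta$ is a sum of four terms $\pm R|\gamma$ with $\gamma(0)\in\R^\times$. For each of them put $\ell(w)=\log|\gamma w|$, and note that $\ell'(0)\neq0$. Let $T=X^3=e^{3U}$ run through a sequence on which $n_f(T)\leq C_0\log T$. Let $\Sigma_U$ consist of the numbers $\log|\ell'(0)\Im\rho/2\pi|$, for the four functions $\ell$ and the poles with $0<|\Im\rho|\leq T$.

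For $\phi_U$ as in Definition~\ref{def:sparse}, we have
\[
\int\mu\phi_U=\langle\theta,\eta h\rangle,\qquad h(w)=\int_X^{X^2}\xi^\nu\phi_U(\log\xi)e(-\xi w)\,d\xi.
\]
If $|w|\gg X^{-1/2}$, then each integration by parts in $\xi$ saves $X^{-2/5}$, both in $h$ and in its derivatives. So we may replace $\eta(w)$ by $\eta(X^{1/2}w)$, with error $o(1)$. Each of the four terms then becomes $\pm\langle R,H\rangle$, where
\[
\widetilde H(x+it)=\int\xi^\nu\phi_U(\log\xi)\int\eta(X^{1/2}w)|\gamma'(w)|^{\frac12-\nu}|\gamma w|^{\nu-x}e^{-i(2\pi\xi w+t\ell(w))}\,dw\,d\xi.
\]
Take $\vartheta=\frac16$, so that $T^\vartheta=X^{1/2}$. If $t\in E_T$ and $\phi_U(\log\xi)\neq0$, then our choice of $\Sigma_U$ gives
\[
|2\pi\xi+t\ell'(w)|\gg X^{-1/10}(\xi+|t|)\qquad(w\ll X^{-1/2}).
\]
The higher derivatives of the phase are $O(|t|)$. Each integration by parts in $w$ therefore saves $X^{3/5}/(\xi+|t|)\leq(\xi+|t|)^{-2/5}$. Thus $\widetilde H(x+it)\ll_B(X+|t|)^{-B}$ for every $B$, and Lemma~\ref{lem:contour} shows that $\langle R,H\rangle\to0$.
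\end{proof}

At small levels, $R$ satisfies a relation like that of a period function (cf.\ \cite{LZ}), which gives a stronger conclusion.

\begin{lemma}\label{lem:small}
Under assumption (2) of Theorem~\ref{thm:converse}, $R$ is smooth on $\R^\times$.
\end{lemma}
\begin{proof}
Let $c\in\{2,3\}$ be a multiple of $N$. The map $\sV x=\sS_cx-1$ has order $c$, and $\Theta_a|\sV=\Theta_a|\sS_c$. The intervals $\sV^j(0,\infty)$ avoid $0$ and $-1/c$, so \eqref{eq:cocycle} telescopes to
\[
\sum_{j=0}^{c-1}(R-R|\sS_c)|\sV^j=0\qquad\text{on }(0,\infty).
\]
Using the parity of $R$, this expresses $R$ on $(0,\infty)$ as a sum of terms $\pm R|\gamma$, where $\gamma x$ runs over
\begin{align*}
&x+1,\quad\frac x{2x+1},\quad\frac{x+1}{2x+1}&&(c=2),\\
&x+1,\quad\frac x{3x+1},\quad\frac{2x+1}{3x+1},\quad\frac{2x+1}{3x+2},\quad\frac{x+1}{3x+2}&&(c=3).
\end{align*}
The functions $\ell_\gamma(v)=\log\gamma(e^v)$ have non-vanishing first derivatives. Their second derivatives have only simple zeros, which occur at $e^{2v}=\frac12$ for $c=2$ and at $e^{2v}\in\{\frac16,\frac13,\frac23\}$ for $c=3$.

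For $\beta\in C_c^\infty(\R)$, put $I_\beta(t)=\int R(e^v)\beta(v)e^{-itv}dv$. Suppose that $I_\beta(t)\ll_\beta(1+|t|)^\alpha$ for all $\beta$, as is true for some $\alpha$. By Lemma~\ref{lem:contour}, $I_\beta(t)\ll_BT^{-B}$ for every $B$ when $|t|\leq T/4$, except on a set of measure $O(T^{\delta+\vartheta})$. Hence
\[
\int_{|t'|\asymp|t|}|I_\beta(t')|\,dt'\ll|t|^{\alpha+\delta+\vartheta}.
\]
On the other hand, our relation and Fourier inversion give
\[
I_\beta(t)=\sum_\gamma\int I_{\beta_1}(t')\int\beta_\gamma(v)e^{i(t'\ell_\gamma(v)-tv)}\,dv\,dt'
\]
for suitable $\beta_1,\beta_\gamma\in C_c^\infty(\R)$, with $\beta_\gamma$ supported in the support of $\beta$. The inner integral decays rapidly unless $|t'|\asymp|t|$. In that range it is $O(|t|^{-\kappa})$ with $\kappa=\frac13$, by van der Corput's lemma. If $N=1$, then both values of $c$ are available. After a partition of unity we may then avoid the zeros of $\ell_\gamma''$ and take $\kappa=\frac12$.

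So $\alpha$ may be replaced by $\alpha+\delta+\vartheta-\kappa$. We take $\vartheta<\kappa-\delta$ and iterate, to find that every $I_\beta$ decays rapidly.
\end{proof}

\subsection{Reduction to finitely many poles}
\begin{proposition}\label{prop:finite}
Make the assumptions of Theorem~\ref{thm:converse}, and let $m>2\sigma+2$ be odd. Then $\Pi_m(s)L_f(s)$ is entire. In particular, $\Lambda_f(s)$ has finitely many poles.
\end{proposition}
\begin{proof}
Suppose that $\Pi_mL_f$ has a pole at $\rho$, and put $s_0=\rho-m$. In case (1), let $K=K(A,12C_0,s_0)$ with $A$ and $C_0$ as in Lemma~\ref{lem:sparse}. In case (2), let $K=1$. By Lemma~\ref{lem:poly}, we may multiply by a Dirichlet polynomial which is non-zero at $\rho$ and cancels all other poles of $L_f$ with $|\Im(s-\rho)|\leq K$. This does not affect $A$ or $C_0$. By \eqref{eq:parseval} it replaces $R$ by a linear combination of dilates of $R$, so in case (2) the new $R$ is still smooth.

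Choose $q\in\cP$ congruent to $1$ modulo the new level, and let $\theta=\theta_+-\theta_-$. The function $n\mapsto\sin(2\pi n/q)$ is a linear combination of odd characters mod $q$, all of which are primitive. So $L_f(s,1/q)-L_f(s,-1/q)$ is meromorphic on $\C$ and holomorphic for $\Re s<-\sigma$. By \eqref{eq:chain}, $Z_\theta$ is meromorphic on $\C$. Since $m$ is odd, it has a pole at $s_0$. Since $\Re s_0<-\sigma-1$, this is its only pole in $|\Re(s-s_0)|<1$, $|\Im(s-s_0)|\leq K$.

In case (1) this contradicts Theorem~\ref{thm:gap}. In case (2) it contradicts Lemma~\ref{lem:germs}(1).
\end{proof}

It remains to treat finitely many poles. We cannot quote \cite[Theorem~1.1]{NO} or \cite[Theorem~3.1]{HO} for this, since they restrict $\sigma$.

\subsection{The twists are entire}
The Vandermonde argument below is taken from \cite{BK,NO}.

\begin{proposition}\label{prop:twists}
If $\Lambda_f(s)$ has finitely many poles, then the twists of conductor $q\in\cP$ are entire and of finite order.
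\end{proposition}
\begin{proof}
We may assume that $\Lambda_f$ is entire. Indeed, given $\psi$ and $s_1$, Lemma~\ref{lem:poly} provides $\Delta$ which cancels the poles of $\Lambda_f$ and has $\Delta(s_1,\psi)=1$. If $\Delta(s,\psi)\Lambda_f(s,\psi)$ is entire and of finite order, then $\Lambda_f(s,\psi)$ has finite order and is holomorphic at $s_1$. Under this assumption $\tilde f(z)=\tilde g(-1/Nz)$, so $\tilde f$ is invariant under $\sS_c$ for all $c\in N\Z$.

Call a function \emph{regular} in a region if it is holomorphic there and of polynomial growth in vertical strips. In this proof $\equiv$ denotes equality up to a function regular on $\C$. Let $\mathcal L$ be the space of meromorphic functions on $\C$ which are regular in $\Re s\leq-\sigma-1$. By \eqref{eq:FE}, it contains the completed twists.

Let $F$ be a Laplace eigenfunction with eigenvalue $\frac14-\nu^2$, whose derivatives grow at most polynomially as $iy\to0$. Define the column vector $\cM F=(\cM_0F,\cM_1F)$ by
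\[
\cM_jF(s)=\int_0^1(y\partial_x)^jF(iy)\,y^{s-\frac12}\frac{dy}y.
\]
For $F_\alpha(z)=\tilde f(z+\alpha)$, the Mellin transform of $K_\nu$ gives
\begin{equation}\label{eq:MF}
\cM_jF_\alpha(s)\equiv\frac{(2\pi i)^j}2\gamma_j(s)\sum_{n\neq0}\sgn(n)^ja_ne(n\alpha)|n|^{-s}.
\end{equation}
On the upper half-plane, the generator of $\sS_c$ is $\cX=(y^2-x^2)\partial_x-2xy\partial_y$. On $x=0$ we have $\cX F=y^2\partial_xF$ and, by the eigenvalue equation, $\partial_x\cX F=(\nu^2-(y\partial_y+\frac12)^2)F$. Hence
\begin{equation}\label{eq:MX}
\cM(\cX F)(s)\equiv\begin{pmatrix}0&1\\\nu^2-s^2&0\end{pmatrix}\cM F(s+1).
\end{equation}

Fix $q\in\cP$ and an integer $0<p<q$. For $q'\in\cP$ with $q'\equiv q\bmod Np$, equation \eqref{eq:move} gives
\[
F_{\pm p/q'}\bigl((q/q')^2z\bigr)=F_{\pm p/q}(\sS_{\mp t}z),\qquad t=\frac{q(q'-q)}{pq'}.
\]
By \eqref{eq:MF}, the entries of $\cM(F_{p/q'}-F_{-p/q'})$ are, up to regular functions, linear combinations of completed twists by odd characters mod $q'$. A dilation multiplies $\cM$ by an exponential, again up to a regular function. So the entries of $\cM(F_{p/q}\circ\sS_{-t}-F_{-p/q}\circ\sS_t)$ lie in $\mathcal L$ for infinitely many values of $t$.

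By Taylor's formula, as in \eqref{eq:taylor}, and by \eqref{eq:MX}, this vector equals
\[
\sum_{m<M}\frac{t^m}{m!}\cM(\cX^mG_m),\qquad G_m=(-1)^mF_{p/q}-F_{-p/q},
\]
up to a function regular in $\Re s\geq O_\sigma(1)-M$. We use $M$ values of $t$, invert the Vandermonde matrix and let $M\to\infty$. This shows that the entries of every $\cM(\cX^mG_m)$ lie in $\mathcal L$. By \eqref{eq:MX} they are also regular in $\Re s\geq O_\sigma(1)-m$, and so they are regular on $\C$ when $m$ is large.

Inverting the matrices in \eqref{eq:MX}, we get $\Pi_m\cM G_m\equiv0$. Two consecutive values of $m$ give $\Pi_{m+1}\cM F_{p/q}\equiv0$. Summing \eqref{eq:MF} over $p$ against $\bar\psi(p)$, we find that $\Pi_{m+1}(s)\Lambda_f(s,\psi)\equiv0$ for every primitive $\psi$ mod $q$. The zeros of $\Pi_{m+1}$ have real part greater than $\frac12$, so $\Lambda_f(s,\psi)$ has no poles in $\Re s\leq\frac12$. The same holds for $\Lambda_g(s,\bar\psi)$, and so both are entire by \eqref{eq:FE}. They grow polynomially in vertical strips, and hence have finite order by \eqref{eq:FE} and Stirling's formula.
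\end{proof}

\subsection{The poles of $\Lambda_f$}
In view of Theorem~\ref{thm:entire} and Propositions~\ref{prop:finite} and~\ref{prop:twists}, we need only show that \eqref{eq:allowed} is entire. By the symmetry between $a$ and $b$, it suffices to consider a pole $\rho$ of $\Lambda_f$ with $\Re\rho\geq\frac12$. There $\gamma_\epsilon$ is holomorphic and non-zero. Proposition~\ref{prop:finite} shows that $\Re\rho>\frac12$, and that the pole is simple if $\nu\neq0$ and at most double if $\nu=0$. We must prove that $\epsilon=0$ and $\rho=1\pm\nu$.

By Lemma~\ref{lem:poly}, we may assume that $\rho$ is the only pole of $\Lambda_f$ and that it is simple. Let $r\neq0$ be the residue of $L_f$ at $\rho$. By \eqref{eq:parseval}, $R$ is a multiple of $x^{\nu-\rho}$ on $(0,\infty)$, and so is smooth on $\R^\times$. Take $q>1$ congruent to $1$ modulo the level. By \eqref{eq:chain}, both $L_f(s,\pm1/q)$ have residue $q^{1-2\rho}r$ at $\rho$. Write $(1-q^{\rho-s})L_f(s)=\sum c_nn^{-s}$. Then
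\begin{equation}\label{eq:cos}
\sum_{n\geq1}c_n\cos(2\pi n/q)n^{-s}=\tfrac12\bigl(L_f(s,1/q)+L_f(s,-1/q)\bigr)-q^{\rho-s}L_f(s)
\end{equation}
has residue $(q^{1-2\rho}-1)r\neq0$ at $\rho$.

On the other hand, $(1-q^{\rho-s})\Lambda_f(s)$ is entire. By Lemma~\ref{lem:poly}, Proposition~\ref{prop:twists} and Theorem~\ref{thm:entire}, the $c_n$ are the coefficients of a Maass form $h$, with no constant term at $\infty$. By \eqref{eq:MF} and \eqref{eq:cos}, the transform $\cM_\epsilon$ of $h(z+1/q)$ has a pole at $\rho$.

Now expand $h$ at the cusp $1/q$. Up to terms which decay rapidly with their derivatives as $z=iy\to0$, the function $h(z+1/q)$ is a linear combination of $Y^{\frac12\pm\nu}$, where $Y=y/|z|^2$. When $\nu=0$, one of these is replaced by $Y^{\frac12}\log Y$. As $Y$ is even in $x$, the transform $\cM_1$ is entire, while $\cM_0$ has poles only at $1\pm\nu$. Hence $\epsilon=0$ and $\rho=1\pm\nu$. \qed

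\section{Proof of Theorem~\ref{thm:sharp}}\label{sec:sharp}
In this section $N\geq5$, and implied constants may depend on $N$ and $\nu$. We consider pairs of sequences $\bx=(a_n,b_n)_{n\geq0}$, with no functional equations assumed, and set
\[
\|\bx\|_r=\sum_{n\geq0}\frac{|a_n|+|b_n|}{(n+1)^r},\qquad\partial\bx=(a_0+\Theta_a)-(b_0+\Theta_b)|\sW\quad\text{on }(0,\infty).
\]
For a complex measure $m$ on $\R$ of polynomial growth, put $R_m(x)=\int x^{\nu-\frac12-it}dm(t)$. That is, $\langle R_m,H\rangle=\int\widetilde H(\frac12+it)\,dm(t)$.

\subsection{Prescribing the poles}
The following lemma is proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:poincare}
There are an integer $k\geq4$ and pairs $\be_t$ $(t\in\R)$, with coefficients continuous in $t$, such that $\partial\be_t=x^{\nu-\frac12-it}$ and $\|\be_t\|_{r+2}\ll_r(1+|t|)^{-r}$ for all integers $r\geq k$.
\end{lemma}

If $\int(1+|t|)^{-k}d|m|<\infty$, we write $\be(m)=\int\be_t\,dm(t)$, so that $\partial\be(m)=R_m$.

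\begin{lemma}\label{lem:hecke}
Suppose that $\bx$ has polynomial growth and that $\partial\bx=R_m$, where $m$ is an atomic measure of polynomial growth with $O(T)$ atoms in $[-T,T]$. Then $\Lambda_f(s)$ is meromorphic of order at most $1$ and satisfies the untwisted functional equation. It has a simple pole at $\frac12+it$ for each atom $t$, and only finitely many other poles.
\end{lemma}
\begin{proof}
On $(0,\infty)$ we have $\Theta_a-\Theta_b|\sW=\sum_\rho c_\rho x^{\nu-\rho}$, where $\rho$ runs over $\nu$, $1-\nu$ and the points $\frac12+it$. For $H\in C_c^\infty(0,\infty)$, let $F_+(y)$ and $F_-(y)$ be the pairings of $\Theta_a$ and $\Theta_b|\sW$ with $y^{-1-\nu}H(x/y)$. By \eqref{eq:parseval}, they are the inverse Mellin transforms of $\Xi_\pm\widetilde H$. Shifting the contours outwards shows that $F_+$ decays rapidly at $\infty$ and $F_-$ at $0$. As $F_+-F_-=\sum c_\rho\widetilde H(\rho)y^{-\rho}$, both of the functions $\Xi_\pm(s)\widetilde H(s)$ are given by
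\[
\int_1^\infty F_+(y)y^{s-1}dy+\int_0^1F_-(y)y^{s-1}dy+\sum_\rho\frac{c_\rho\widetilde H(\rho)}{s-\rho}.
\]
Since $H$ is arbitrary, this gives the continuation, the functional equation and the poles of $\Xi_\pm$. The gamma factors add only finitely many poles, because all poles of $\Lambda_f$ lie in a vertical strip.

Finally, multiply $\Lambda_f\widetilde H$ by the canonical product over the poles of $\Lambda_f$. The result is entire of order at most $1$, by the displayed formula inside a vertical strip and by Stirling's formula outside it.
\end{proof}

\subsection{The twisted functional equations}
From now on $\psi$ denotes a non-trivial primitive character of conductor coprime to $N$. We first remove the gamma factors from \eqref{eq:FE}. Fix a primitive character $\chi_0$ with $\chi_0(-1)=(-1)^\epsilon$, whose conductor $N_0>1$ divides a power of $N$. Put
\[
L_0(s)=L(s+\nu,\chi_0)L(s-\nu,\bar\chi_0),\qquad\frac{L_f(s)}{L_0(s)}=\sum_{n\geq1}\frac{a_n'}{n^s},\qquad\frac{L_g(s)}{L_0(s)}=\sum_{n\geq1}\frac{b_n'}{n^s}.
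\]
The twist $L_0(s,\psi)$ has the same gamma factor as $L_f(s,\psi)$, has conductor $q^2N_0^2$, and is dual to $L_0(s,\bar\psi)$. With $s=\frac12+z$ and $h=\log(N/N_0^2)$, equation \eqref{eq:FE} is therefore equivalent to
\[
\sum a_n'\psi(n)n^{-\frac12-z}=w_\psi e^{-hz}\sum b_n'\bar\psi(n)n^{-\frac12+z},
\]
for a constant $w_\psi$ of modulus $1$. Define a measure on $\R$ by
\[
\mu_\psi(\bx)=\sum_{n\geq1}n^{-\frac12}\bigl(a_n'\psi(n)\delta_{\log n}-w_\psi b_n'\bar\psi(n)\delta_{h-\log n}\bigr).
\]
With $\|\mu\|_r=\int e^{-r|u|}d|\mu|$, we have $\|\mu_\psi(\bx)\|_r\ll_r\|\bx\|_r$ for $r\geq2$, uniformly in $\psi$.

The \emph{Carleman transform} of $\mu$ is $\int_{[0,\infty)}e^{-zu}d\mu$ in a right half-plane and $-\int_{(-\infty,0)}e^{-zu}d\mu$ in a left half-plane. For $\mu_\psi(\bx)$, these differ from the two sides of the equation above by the same finite exponential sum. So the continuation and the functional equation for $\psi$ hold if the Carleman transform of $\mu_\psi(\bx)$ extends to a single meromorphic function on $\C$. We will arrange this by writing $\mu_\psi(\bx)$ as a sum of periodic measures whose frequencies escape to infinity.

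\subsection{One scale}
Put $\ell=5k+20$.

\begin{proposition}\label{prop:scale}
Let $\varrho$ be sufficiently large, and suppose that $\varrho\leq e^{\sqrt U}$. Put $X=e^U$ and $P=(4k+20)U$. Let $Q\leq\varrho$ be a positive integer, and let $\Psi$ be the set of $\psi$ whose conductor divides $Q$. For $\psi\in\Psi$, let $\alpha_\psi$ be a measure on $U\leq|u|\leq2U$ with $\|\alpha_\psi\|_{k+3}\leq1$. Then there are a pair $\by$ and an atomic measure $m$ with $\partial\by=R_m$, such that:
\begin{enumerate}
\item $m$ has $O(\varrho^2U)$ atoms, all in $|t|\geq X^{1/2}$;
\item $\|\by\|_{k+2}\ll X^{2k+8}$ and $\|\by\|_{\ell+2}+\int|t|^{-\ell}d|m|\ll X^{-1}$;
\item $\int_{|u|<P/2}e^{-i\xi u}\,d(\mu_\psi(\by)+\alpha_\psi)=0$ for all $\psi\in\Psi$ and all $\xi\in\frac{2\pi}P\Z$ with $|\xi|\leq\varrho$.
\end{enumerate}
\end{proposition}
\begin{proof}
For a family of measures $\beta=(\beta_\psi)_{\psi\in\Psi}$, let $|\beta|$ be the sum of their total variations. Let $\cF\beta$ be the vector of integrals $\int_{|u|<P/2}e^{-i\xi u}d\beta_\psi$, for $\psi$ and $\xi$ as in (3), with the supremum norm. It has $O(\varrho^2U)$ entries. We write $\mu(\bx)=(\mu_\psi(\bx))_{\psi\in\Psi}$, and note that $|\alpha|\leq\varrho X^{2k+6}$.

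\emph{Step 1: an approximate solution.} Let $J=2\lceil\varrho^2\rceil$ and let $y\gg X$. In each reduced class mod $Q$, take the $J/2$ members nearest to $y$ on either side, and let $\lambda_n(y)$ be their Lagrange interpolation weights at $y$. Put $\lambda_n(y)=0$ for all other $n$. In units of $Q$, the numerator of a weight is at most $(J/2)!^2$ and the denominator is at least $(J/2)!(J/2-1)!$, so $|\lambda_n(y)|\leq J$. For $|t|\leq X^{1/2}$, the error formula for interpolation shows that in each class
\[
\Bigl|\sum_n\lambda_n(y)n^{-it}-y^{-it}\Bigr|\leq\bigl(2Q(|t|+J)/y\bigr)^J\leq X^{-J/3}.
\]

Given any family $\beta$ supported on $U\leq|u|\leq2U$, define $\bx$ by $a_0=b_0=0$ and
\begin{align*}
a_n'&=\frac{\sqrt n}{\varphi(Q)}\sum_{\psi\in\Psi}\bar\psi(n)\int_{u>0}\lambda_n(e^u)\,d\beta_\psi,\\
b_n'&=-\frac{\sqrt n}{\varphi(Q)}\sum_{\psi\in\Psi}\bar w_\psi\psi(n)\int_{u<0}\lambda_n(e^{h-u})\,d\beta_\psi.
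\end{align*}
These sequences are supported on $X\ll n\ll X^2$, and $\sum n^{-1/2}(|a_n'|+|b_n'|)\leq J^2|\beta|$. Hence $\|\bx\|_{r+2}\ll_rX^{-r}J^2|\beta|$. By the orthogonality of characters, $\cF\mu(\bx)=\cF\beta+O(X^{-J/3}|\beta|)$. For the same reason, the untwisted sums $\sum a_n'n^{-\frac12-it}$ and $\sum b_n'n^{-\frac12+it}$ are $O(X^{-J/3}|\beta|)$ when $|t|\leq X^{1/2}$.

Since $L_0$ is entire, we may move both contours in \eqref{eq:parseval} to $\Re s=\frac12$. Thus $\partial\bx=R_{m'}+R_{m''}$, where $m'$ and $m''$ are the restrictions of $\frac1{2\pi}(\Xi_+-\Xi_-)(\frac12+it)\,dt$ to $|t|<X^{1/2}$ and $|t|\geq X^{1/2}$. The factor $L_0$ and the gamma functions contribute $O(1+t^2)$ to this density, so
\[
\int d|m'|\ll X^{\frac32-\frac J3}|\beta|,\qquad\int|t|^{-k}d|m''|\ll J^2|\beta|.
\]
The pair $\bx^\flat=\bx-\be(m')$ depends linearly on $\beta$ and satisfies $\partial\bx^\flat=R_{m''}$. Put $\cF'\beta=\cF\mu(\bx^\flat)$. The mass of $\mu_\psi(\be(m'))$ on $|u|<P/2$ is $\ll e^{(k+2)P/2}\int d|m'|$. As $J$ is large, it follows that
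\[
|\cF'\beta-\cF\beta|\leq X^{-J/4}|\beta|.
\]

\emph{Step 2: an exact solution.} Let $2n+1$ be the number of frequencies $\xi$, so that $n\ll\varrho U$. Take $2n+1$ equally spaced points $u_j$ spanning $[U,2U]$. The numbers $e^{-2\pi iu_j/P}$ are equally spaced on an arc of fixed length. So their Lagrange polynomials have coefficients at most $(Cn)^{2n}/n!^2=e^{O(n)}$, for some constant $C$. Using measures supported on the $u_j$, we obtain a linear right inverse $\mathcal G$ of $\cF$ with norm $X^{O(\varrho)}$.

Since $J\geq\varrho^2$, the operator $\mathcal G(\cF'-\cF)$ has norm at most $\frac12$. We may therefore solve $\beta+\mathcal G(\cF'-\cF)\beta=-\alpha$. Then $\cF'\beta=-\cF\alpha$ and $J^2|\beta|\leq2J^2|\alpha|\leq X^{2k+7}$. We fix this $\beta$.

\emph{Step 3: few atoms.} The vector $\cF\mu(\be(m''))$ is $\int|t|^{-k}d|m''|$ times an average of the bounded vectors $\zeta|t|^k\cF\mu(\be_t)$, where $|\zeta|=1$ and $|t|\geq X^{1/2}$. In finite dimensions, such an average lies in the convex hull of the vectors. By Carath\'eodory's theorem, it is a convex combination of $O(\varrho^2U)$ of them. So there is a measure $m$ satisfying (1), with
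\[
\cF\mu(\be(m))=\cF\mu(\be(m'')),\qquad\int|t|^{-k}d|m|\leq\int|t|^{-k}d|m''|\ll X^{2k+7}.
\]
Put $\by=\bx^\flat+\be(m-m'')$. Then $\partial\by=R_m$, and (3) holds. Finally,
\[
\int|t|^{-\ell}d(|m|+|m''|)\ll X^{2k+7-(\ell-k)/2}=X^{-3}.
\]
Part (2) now follows from Lemma~\ref{lem:poincare} and our bounds for $\bx$ and $m'$.
\end{proof}

\subsection{All scales}
Take $U_0$ large. Put $U_j=2^jU_0$, $X_j=e^{U_j}$, $P_j=(4k+20)U_j$ and
\[
\varrho_j=\min\bigl(\omega(X_j^{1/2})^{1/3},\,e^{\sqrt{U_j}}\bigr).
\]
Let $Q_j$ be the largest factorial not exceeding $\varrho_j$, and let $\Psi_j$ be the corresponding set of characters. Every $\psi$ lies in $\Psi_j$ for all large $j$.

We construct pairs $\by_j$ and, for every $\psi$, measures $\upsilon_{j,\psi}$ supported on $|u|\geq U_j$ with $\|\upsilon_{j,\psi}\|_{k+3}\leq1$. We start from $\upsilon_{0,\psi}=0$. At stage $j$, let $\alpha_{j,\psi}$ be the restriction of $\upsilon_{j,\psi}$ to $|u|<2U_j$. For $j=0$, take $\by_0=\be_0$ and $m_0=\delta_0$. For $j\geq1$, take $\by_j$ and $m_j$ from Proposition~\ref{prop:scale}, applied to $(\alpha_{j,\psi})_{\psi\in\Psi_j}$. For every $\psi$, let $\pi_{j,\psi}$ be the $P_j$-periodisation of the restriction of $\mu_\psi(\by_j)+\alpha_{j,\psi}$ to $|u|<P_j/2$, and set
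\[
\upsilon_{j+1,\psi}=\upsilon_{j,\psi}+\mu_\psi(\by_j)-\pi_{j,\psi}.
\]

The mass of one period of $\pi_{j,\psi}$ is $\ll e^{(k+2)P_j/2}X_j^{2k+8}$. The measure $\mu_\psi(\by_j)+\alpha_{j,\psi}-\pi_{j,\psi}$ is supported on $|u|\geq P_j/2$, and hence
\[
\|\mu_\psi(\by_j)+\alpha_{j,\psi}-\pi_{j,\psi}\|_{k+3}\ll e^{-P_j/2}X_j^{2k+8}=X_j^{-2}.
\]
So $\upsilon_{j+1,\psi}$ is supported on $|u|\geq U_{j+1}$, and its norm is at most $\sum_{i\leq j}O(X_i^{-2})\leq1$. This completes the induction.

Let $r=\ell+2$. The sum $\bx=\sum\by_j$ converges in $\|\cdot\|_r$, and $\partial\bx=R_m$ with $m=\sum m_j$. The number of atoms of $m$ in $[-T,T]$ is
\[
\ll1+\sum_{X_j\leq T^2}\varrho_j^2U_j\ll\min\bigl(\omega(T)^{2/3}\log T,\,T\bigr),
\]
and $0$ is one of them. Lemma~\ref{lem:hecke} gives the untwisted functional equation, together with parts (2) and (3) of Theorem~\ref{thm:sharp}.

Now fix $\psi$. We have $\|\upsilon_{j,\psi}\|_r\leq X_j^{-1}$, and so $\|\pi_{j,\psi}\|_r\ll X_j^{-1}$ for $j\geq1$ and $\mu_\psi(\bx)=\sum_j\pi_{j,\psi}$. The Carleman transform of $\pi_{j,\psi}$ is the meromorphic function
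\[
V_j(z)=\frac1{1-e^{-zP_j}}\int_{[0,P_j)}e^{-zu}\,d\pi_{j,\psi}(u).
\]
It is $O(X_j^{-1})$ for $|\Re z|\geq r$. On the lines $\Im z\in\frac{2\pi}{P_j}(\Z+\frac12)$ it is bounded by the mass of a period, which is $X_j^{O(1)}$. Once $\psi\in\Psi_j$, Proposition~\ref{prop:scale}(3) shows that $V_j$ is holomorphic in $|\Im z|\leq\varrho_j$.

Apply the two constants theorem to a rectangle with vertical sides on $\Re z=\pm r$ and horizontal sides on such lines, just inside $\Im z=\pm\varrho_j$. Seen from $|\Im z|\leq\varrho_j/2$, the harmonic measure of the horizontal sides tends to $0$ as $j\to\infty$. For large $j$ we obtain
\[
V_j(z)\ll X_j^{-1/2}\qquad(|\Im z|\leq\varrho_j/2).
\]
Thus $V=\sum V_j$ is meromorphic on $\C$. It extends the Carleman transform of $\mu_\psi(\bx)$, which proves (1).

Finally, suppose that $\omega(T)\gg(\log T)^\delta$, so that $\varrho_j\gg U_j^{\delta/3}$. On a large disc $|z|\leq T$, the terms with $\varrho_j\geq2T$ have a bounded sum. The remaining terms have $U_j\ll T^{3/\delta}$, and each has Nevanlinna characteristic $O(TU_j)$. Hence $V$ has order at most $1+3/\delta$, and so does $\Lambda_f(s,\psi)$. \qed

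\section{Proof of Corollary~\ref{cor:quotients}}\label{sec:quotients}
Let $\frac14-\nu_F^2$ be the eigenvalue of $F$. Let $\pi=\Sym^2F$ have conductor $N$, central character $\chi$ and root number $w$. Its gamma factor is $\Gamma_\R(s)\Gamma_\R(s+\nu)\Gamma_\R(s-\nu)$ with $\nu=2\nu_F$. The number $\nu_F$ is real or purely imaginary, and $|\Re\nu_F|\leq\frac7{64}$ by \cite[Appendix~2]{Kim}. Hence $\frac14-\nu^2>0$.

For a primitive character $\psi$ of conductor $q$ coprime to $N$, with root number $w(\psi)$, we have the standard functional equation
\[
\Lambda(s,\pi\times\psi)=w\,\chi(q)\psi(N)w(\psi)^3(Nq^3)^{\frac12-s}\Lambda(1-s,\tilde\pi\times\bar\psi).
\]
Divide this by the functional equation of $L(s,\psi)$, and use $w(\psi)^2=\tau(\psi)/\tau(\bar\psi)$. We find that the coefficients of $L(s,\pi)/\zeta(s)$ and $wL(s,\tilde\pi)/\zeta(s)$ form an admissible pair of level $N$ with $\epsilon=0$. Here $\Lambda_f(s)=\Lambda(\Sym^2F,s)/\xi(s)$ has finite order, and $N=1$ if $F$ has level $1$.

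If either assertion of the corollary failed, then Theorem~\ref{thm:converse} would show that $\Lambda_f(s)$, and hence $L(s,\pi)/\zeta(s)$, has finitely many poles. When $\nu_F\neq0$ this contradicts \cite[Corollary~1.2]{NO}, which states that $\Lambda_f(s)$ has infinitely many poles. In all cases it contradicts \cite[Theorem~1.1]{R}, by which $L(s,\pi)/\zeta(s)$ has infinitely many poles for every unitary cuspidal representation $\pi$ of $\GL_3$ over $\mathbb Q$. \qed

\appendix
\section{A Poincar\'e series}\label{app}
We prove Lemma~\ref{lem:poincare}, using a transfer operator of the type introduced by Mayer \cite{May}. Let $\mathcal V$ be the space of smooth functions on $[-\frac12,\frac12]$ which vanish to order $k$ at $0$. Let $\mathcal J$ be the projection onto $\mathcal V$ which subtracts the Taylor polynomial of degree less than $k$. For $h\in\mathcal V$, put
\[
\cK h(x)=\sum_{n\neq0}\bigl(N(x+n)^2\bigr)^{-\frac12-\nu}h\Bigl(\frac{-1}{N(x+n)}\Bigr),\qquad\|h\|=\sup_x\frac{(1-2|x|)^{k+1}|h^{(k)}(x)|}{k!}.
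\]

We claim that $\|\mathcal J\cK h\|\ll(4/N)^k\|h\|$, uniformly in $k\geq4$. Suppose that $\|h\|=1$, and let $H(y)=y^k/(1-2y)$. Since $H^{(k)}(y)=k!(1-2y)^{-k-1}$, we have $|h^{(j)}(y)|\leq H^{(j)}(|y|)$ for $j\leq k$. For $v>0$,
\[
\Bigl(-\frac d{dv}\Bigr)^k\Bigl[v^{-1-2\nu}h\Bigl(\frac{\pm1}{Nv}\Bigr)\Bigr]=\sum_{j\leq k}c_j(\nu)(\pm N)^{-j}v^{-1-2\nu-k-j}h^{(j)}\Bigl(\frac{\pm1}{Nv}\Bigr),
\]
where the $c_j$ are polynomials with non-negative coefficients. With $v=|x+n|$, the $k$-th derivative of the $n$-th term of $\cK h$ is therefore
\[
\ll v^{2|\nu|-2\Re\nu}\Bigl|\frac{d^k}{dv^k}\Bigl[v^{-1-2|\nu|}H\Bigl(\frac1{Nv}\Bigr)\Bigr]\Bigr|\ll\frac{k!}{(\frac12-|x|)^k\bigl(N(|n|-\frac12)\bigr)^k}.
\]
The last step is Cauchy's estimate on the circle of radius $\frac12-|x|$ about $v$, whose points have modulus at least $|n|-\frac12$. Summing over $n$ proves the claim.

As $N\geq5$, we may fix $k\geq4$ so large that $\|\mathcal J\cK h\|\leq\frac12\|h\|$ and $\sum_{n\neq0}(N(x+n)^2)^{-k}\leq\frac12$ for $|x|\leq\frac12$. The function $\cK h$ depends only on $h$ in $[-\frac2N,\frac2N]$, so $\|\mathcal J\cK h\|_{C^k}\ll\|h\|$. For $r>k$, the chain rule gives
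\[
\sup|(\mathcal J\cK h)^{(r)}|\leq\tfrac12\sup|h^{(r)}|+O_r(\|h\|_{C^{r-1}}).
\]
By induction on $r$, we have $\|(\mathcal J\cK)^lh\|_{C^r}\ll_r(\frac34)^l\|h\|_{C^r}$ for all $r\geq k$ and $l\geq0$.

Let $E(x)=\sgn(x)^\epsilon|x|^{\nu-\frac12-it}$, so that $E|\sW=(-1)^\epsilon N^{it}\sgn(x)^\epsilon|x|^{\nu-\frac12+it}$. Since $N^{-1/2}<\frac12$, there is an even function $\eta\in C_c^\infty(-\frac12,\frac12)$ with $\eta(x)+\eta(\sW x)=1$. Put $\phi_0=\eta E$ and $\phi_1=-\eta\cdot(E|\sW)$, and read indices modulo $2$. These functions are integrable, as $\Re\nu>-\frac12$. Integration by parts with $x\,d/dx$ gives $\langle\phi_j,h\rangle\ll_r(1+|t|)^{-r}\|h\|_{C^r}$. Hence
\[
\langle\theta_j,h\rangle=\sum_{l\geq0}\bigl\langle\phi_{j+l},(\mathcal J\cK)^l\mathcal Jh\bigr\rangle
\]
defines distributions $\theta_0,\theta_1$ of parity $\epsilon$, supported in $[-\frac12,\frac12]$. They are continuous in $t$ and satisfy the same bound for $r\geq k$.

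Put $\theta_j^\sharp(x)=\sum_{n\neq0}\theta_j(x+n)$. For $h\in C_c^\infty(\R^\times)$ we have $\mathcal Jh=h$ and $\langle\theta_j^\sharp|\sW,h\rangle=\langle\theta_j,\cK h\rangle$. So $\theta_j-\theta_{j+1}^\sharp|\sW=\phi_j$ on $\R^\times$, and therefore
\[
(\theta_0+\theta_0^\sharp)-(\theta_1+\theta_1^\sharp)|\sW=\phi_0-\phi_1|\sW=E.
\]
Define $\be_t$ by writing the two periodic distributions in brackets as $a_0+\Theta_a$ and $b_0+\Theta_b$. Their Fourier coefficients satisfy
\[
\langle\theta_j,e(-nx)\rangle\ll_r(1+|n|)^r(1+|t|)^{-r}.
\]
Since $|\Re\nu|<\frac12$, this gives $\|\be_t\|_{r+2}\ll_r(1+|t|)^{-r}$. \qed

\end{document}
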